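# CP Violation and the Muon Anomaly in Supersymmetry to All Orders

Claude

*Autonomous unpublished manuscript*

**Abstract**

The effect of large supersymmetric CP phases on $g_\mu-2$ under the electric dipole moment (EDM) constraints has so far been found by numerical searches for cancellations at low loop order. We show that it can be derived from the CP transformation and continuity, so that the results hold to all orders and for any hadronic matrix elements. If $n$ phases are subject to $k<n$ EDM constraints, every CP conserving point lies on a connected family along which all $k$ EDMs vanish exactly. This family contains at least $2^{n-k}$ CP conserving points and a point where $n-k$ phases are maximal. Both numbers are optimal. A parity rule then gives intervals that the muon anomaly must fill, in terms of its values for real parameters alone. For the electron constraint, and under an explicit bound on the corrections to the leading one loop amplitude, we prove that the rule gives the exact range of the anomaly.

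## 1. Introduction

Soft supersymmetry (SUSY) breaking introduces CP phases, and these induce EDMs. The present limits are $|d_e|<4.1\times10^{-30}\,e\,$cm for the electron [1], and $|d_n|<1.8\times10^{-26}\,e\,$cm and $|d_{\rm Hg}|<7.4\times10^{-30}\,e\,$cm for the neutron and mercury [2]. They can be met by small phases or heavy sparticles [3], or by cancellations among the contributions [4]. Only the last option allows large phases together with light sleptons.

Ibrahim and Nath [5] computed the one loop SUSY contribution to $a_\mu=(g_\mu-2)/2$ in minimal supergravity (mSUGRA) with two phases. They exhibited five points where the EDMs cancel to the accuracy then required and the phases shift $a_\mu$. The analysis was extended to more phases [6] and to classes of two loop graphs [7], and cancellations have been sought in many numerical studies [8]. For universal sleptons and a SUSY anomaly of order $10^{-9}$, they must now hold to about one part in $10^5$ [9], far below the accuracy of any existing calculation.

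The closest general method is the geometric one of Ellis, Lee and Pilaftsis [10], which finds the EDM-free directions to first order in the phases. Ref. [11] continues these directions numerically in finite steps. Neither shows that they extend to large phases at a general parameter point, that they survive unknown corrections, or what range of $a_\mu$ they cover. In this paper we answer these questions without computing any EDM.

The phases in question are those of the gaugino masses $M_a$, the trilinear couplings $A_f$ and the Higgs mixing parameter $\mu$, in the convention that $B\mu$ is real. In mSUGRA two are independent, $\theta_{\mu0}$ and $\alpha_{A0}$. The minimally flavor violating model of Ref. [10] has six. At one loop the muon dipole moments depend on three combinations,

$$
\varphi_W=\arg(\mu M_2),\qquad \varphi_B=\arg(\mu M_1),\qquad \varphi_A=\arg(-M_1A_\mu^*). \tag{1}
$$

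The paper is arranged as follows. Sec. 2 proves a general theorem on EDM cancellations, and Sec. 3 derives the parity rule for $a_\mu$. Sec. 4 combines the rule with the chargino and neutralino amplitudes to obtain the exact range. Optimality and limitations are discussed in Sec. 5, and examples are given in Sec. 6. Sec. 7 concludes. Two proofs are placed in the Appendices.

## 2. EDM Cancellations with CP Violation in SUSY

Let $\theta=(\theta_1,\dots,\theta_n)$ run over the torus $T^n$, with the moduli of the input parameters fixed. The inputs may be given at any scale. We also allow $m\ge0$ auxiliary CP odd parameters $\eta$, restricted to a box ${\cal B}=[-\eta_0,\eta_0]^m$. On a first reading one may set $m=0$.

Collect the EDMs to be constrained in a map

$$
D:\ T^n\times{\cal B}\to\mathbb R^{k+m},\qquad 0\le k<n . \tag{2}
$$

We make three assumptions.

- **(H1)** The theory has a vacuum for all $(\theta,\eta)$, and the observables are continuous in $(\theta,\eta)$.
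- **(H2)** $D(-\theta,-\eta)=-D(\theta,\eta)$.
- **(H3)** $D\ne0$ when $\eta$ is on the boundary of $\cal B$. For $m=0$ there is no condition.

Assumption (H2) is the CP transformation, which conjugates all couplings and reverses all EDMs. It holds at every loop order, after resummation and renormalization group evolution, and for any QCD, nuclear and atomic matrix elements. We take the strong CP angle to be relaxed by an axion. The Kobayashi–Maskawa phase is treated in Sec. 5.

Assumption (H3) formalizes the practice of spending some phases on the hadronic EDMs [12]. For instance, take $\eta$ to be the gluino phase and $\eta_0=\pi/2$. Then (H3) holds if at $\eta=\pm\pi/2$ the gluino contribution to $d_n$ exceeds the sum of the others for all $\theta$. Being an inequality, it can be tested without high precision.

Let $Z$ be the set where $D=0$. By (H2) it contains the set $F$ of the $2^n$ CP conserving points

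$$
\theta=\pi x,\qquad \eta=0,\qquad x\in\{0,1\}^n . \tag{3}
$$

Every function $f$ from $F$ to the integers modulo 2 is a unique polynomial,

$$
f(x)=\sum_{I\subset\{1,\dots,n\}}f_I\prod_{j\in I}x_j,\qquad
f_I=\sum_{x:\ x_j=0\ {\rm for}\ j\notin I}f(x)\pmod 2 . \tag{4}
$$

Its *degree* is the largest $|I|$ with $f_I=1$. We need the following fact, which is proved in Appendix A.

**Lemma.** *Let $p\ge1$, and let $G:T^p\times{\cal B}\to\mathbb R^{p+m-1}$ be continuous and odd, with no zero on the boundary. Let $U=-U$ be a subset of $G^{-1}(0)$ that is both open and closed in $G^{-1}(0)$. Then $U$ contains an even number of CP conserving points.*

**Theorem 1.** *Assume (H1)–(H3), and let $K$ be the connected component of $Z$ through any CP conserving point.*

*(a) The function $f_K$ on $F$ that equals 1 on $K$ and 0 elsewhere has degree at most $k$.*

*(b) There are $n-k$ phases such that every assignment of the values $0,\pi$ to them occurs at a point of $K\cap F$. In particular $K$ contains at least $2^{n-k}$ CP conserving points.*

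*(c) For each $u\in[0,1]$, $K$ contains a point where the $n-k$ largest of the numbers $|\sin\theta_j|$ all equal $u$. In particular it contains a point where $n-k$ phases equal $\pm\pi/2$.*

*Proof.* (a) The components $K$ and $-K$ share a point, so $K=-K$. In a compact metric space a component is the intersection of the open and closed sets that contain it. Hence each point of $F$ outside $K$ is excluded by one such set. Intersecting these finitely many sets and their mirror images gives an open and closed set $U=-U\subset Z$ with $U\cap F=K\cap F$.

Take $I$ with $p=|I|>k$. Restrict $D$ to $\theta_j=0$ for $j\notin I$, and append $p-1-k$ zero components. By the Lemma, $U$ contains an even number of the CP conserving points of this subtorus. By Eq. (4), this says that the coefficient of $\prod_{j\in I}x_j$ in $f_K$ vanishes.

(b) Since $f_K\neq0$, it has a monomial of highest degree, with index set $I$ and $|I|\le k$. Fix the $x_j$ with $j\notin I$ arbitrarily, and sum $f_K$ over the other variables. A monomial that omits a variable of $I$ sums to zero modulo 2. The only monomial of $f_K$ containing all of them is the chosen one, so the sum is 1. Thus $f_K=1$ for some choice of the summed variables. Any $n-k$ indices outside $I$ therefore have the stated property.

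(c) Write the numbers $|\sin\theta_j|$ in decreasing order as $u_1\ge\dots\ge u_n$. Where $u_l>u_{l+1}$, the indices of the $l$ largest form a well defined and locally constant set. Let $j(l)$ be its smallest element, and note that $\sin\theta_{j(l)}\neq0$. For $l=1,\dots,n-k-1$ define

$$
E_l(\theta)=(u_l-u_{l+1})\,{\rm sgn}\sin\theta_{j(l)}, \tag{5}
$$

with $E_l=0$ where $u_l=u_{l+1}$. These functions are continuous and odd. They all vanish exactly when $u_1=\dots=u_{n-k}$.

The enlarged map $(D,E)$ satisfies (H1)–(H3) with $k$ replaced by $n-1$. Let $K'\subset K$ be the component of its zero set through the given point. By (b), $K'$ contains a second CP conserving point. Some $\cos\theta_j$ therefore takes both values $\pm1$ on the connected set $K'$, and so vanishes somewhere on it. The continuous function $u_1$ thus takes the values 0 and 1 on $K'$, and hence every value between them. ∎

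## 3. The Muon Anomaly with CP Violating Phases

Let $a(\theta,\eta)$ be the SUSY contribution to $a_\mu$, exact or at any order. Let ${\cal R}=a(Z)$ be the set of its values when all the constrained EDMs vanish. Put $N=2^n$, and order its values at the CP conserving points as

$$
a_1\le a_2\le\dots\le a_N . \tag{6}
$$

For real $t$, let $f_t$ be the function on $F$ that equals 1 where $a<t$ and 0 elsewhere.

**Theorem 2.** *Assume (H1)–(H3).*

*(a) (Parity rule.) If $f_t$ has degree greater than $k$, then $t\in\cal R$.*

*(b) With $L=2^{n-k}$, the set $\cal R$ contains $[a_1,a_L]$ and $[a_{N-L+1},a_N]$. It covers $[a_1,a_N]$ apart from at most $2^k-1$ open intervals.*

*(c) Suppose that on $F$, changing $\theta_j$ from $0$ to $\pi$ always lowers $a$ by at least $2b_j$, where $b_1\ge\dots\ge b_n\ge0$. Then the component of $Z$ through $\theta=0$ carries every value in*

$$
\big[\,a(0)-2(b_{k+1}+\dots+b_n),\ a(0)\,\big]. \tag{7}
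$$

*Proof.* For each component $K$, the image $a(K)$ is a closed interval.

(a) If $t\notin\cal R$, each of these intervals lies entirely below or entirely above $t$. Then $f_t$ is a sum of functions $f_K$, and has degree at most $k$ by Theorem 1(a).

(b) The component through a point with $a=a_1$ contains at least $L$ points of $F$, and so contains one with $a\ge a_L$. The upper interval follows in the same way. At most $N/L=2^k$ components meet $F$, and their images contain all the $a_i$. These images leave at most $2^k-1$ gaps.

(c) By Theorem 1(b), the component contains a point of $F$ at which at least $n-k$ phases equal $\pi$. Changing these phases one at a time shows that $a$ at this point is no larger than the left endpoint of Eq. (7). ∎

Part (c) says that $k$ EDM constraints can remove at most the effect of the $k$ most influential phases.

Two cases of the parity rule are especially simple. First, $f_t$ has degree $n$ exactly when an odd number of the $a_i$ lie below $t$. Hence for every $k<n$,

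$$
{\cal R}\supset[a_1,a_2]\cup[a_3,a_4]\cup\dots\cup[a_{N-1},a_N]. \tag{8}
$$

Second, for $k=1$ part (b) gives

$$
{\cal R}\supset[a_1,a_{N/2}]\cup[a_{N/2+1},a_N]. \tag{9}
$$

The remaining gap is also filled unless $f_t$ there has degree one.

No relation between the electron and muon sectors has been assumed. The $a_i$ are anomalies in the theory with real parameters, where the dominant two loop corrections are available [13]. Theorem 2 carries any such calculation over to the CP violating theory, with no need for a matching calculation of the EDMs.

## 4. Chargino and Neutralino Contributions and the Exact Range

We now impose only $d_e=0$, so that $k=1$ and $m=0$. We take equal soft parameters for selectrons and smuons, specified at the weak scale. Put $\hat d=(m_\mu/m_e)^2\,2m_ed_e/e$, with a suitable sign convention.

At one loop, and to leading order in $M_Z$ over the sparticle masses, $a$ and $\hat d$ are the real and imaginary parts of one amplitude [14, 15]:

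$$
a+i\hat d=c_0+c_We^{i\varphi_W}+c_Be^{i\varphi_B}+c_Ae^{i\varphi_A}. \tag{10}
$$

Here $c_0$ is real, independent of the phases and not enhanced by $\tan\beta$. Let $\kappa=m_\mu^2/16\pi^2$, and let all mass parameters in the next equation denote moduli. From Eqs. (6)–(7) of Ref. [15], and the fact that $A_\mu$ enters through $A_\mu^*-\mu\tan\beta$,

$$
\begin{aligned}
c_W&=\kappa g^2\,\frac{\mu M_2\tan\beta}{m_L^4}\,(2F_a-F_b)\Big(\frac{M_2^2}{m_L^2},\frac{\mu^2}{m_L^2}\Big),\\
c_B&=\kappa g'^2\mu\tan\beta\Big[\frac{2}{M_1^3}F_b\Big(\frac{m_L^2}{M_1^2},\frac{m_R^2}{M_1^2}\Big)+\frac{M_1}{m_L^4}F_b\Big(\frac{M_1^2}{m_L^2},\frac{\mu^2}{m_L^2}\Big)-\frac{2M_1}{m_R^4}F_b\Big(\frac{M_1^2}{m_R^2},\frac{\mu^2}{m_R^2}\Big)\Big],\\
c_A&=\kappa g'^2\,\frac{2A_\mu}{M_1^3}F_b\Big(\frac{m_L^2}{M_1^2},\frac{m_R^2}{M_1^2}\Big).
\end{aligned}\tag{11}
$$

The loop functions are $F_{a,b}(x,y)=-[G_{3,4}(x)-G_{3,4}(y)]/(x-y)$, with

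$$
G_3(x)=\frac{(x-1)(x-3)+2\ln x}{2(x-1)^3},\qquad G_4(x)=\frac{x^2-1-2x\ln x}{2(x-1)^3}. \tag{12}
$$

For Eq. (10) alone, finding the range of $a$ at $\hat d=0$ is the elementary problem of closing a polygon with given sides. We show that the answer keeps its form when corrections are included.

After relabelling the phases, and shifting some by $\pi$ if necessary, write the full quantities as

$$
a=c_0+\sum_{j=1}^nc_j\cos\theta_j+r(\theta),\qquad \hat d=\sum_{j=1}^nc_j\sin\theta_j+q(\theta), \tag{13}
$$

where $n\ge2$ and $c_1\ge\dots\ge c_n>0$. The remainders $r$ and $q$ contain everything else, including electroweak mixing, higher loops and departures from universality.

For $s\in F$ put $W_s(\theta)=\sum_jc_j[1-\cos(\theta_j-s_j)]$. We measure the remainders by a number $0\le\epsilon<1$ such that, for all $s$ and $\theta$,

$$
|r(\theta)-r(s)|\le\epsilon\,W_s(\theta),\qquad |q(\theta)|\le\epsilon\sqrt{c_1W_s(\theta)} . \tag{14}
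$$

Finally define

$$
\rho=\frac{c_2+\dots+c_n}{c_1},\qquad\lambda=\frac{1+\epsilon}{1-\epsilon}, \tag{15}
$$

and the points $\boldsymbol\pi=(\pi,\dots,\pi)$, $s^+=(0,\pi,\dots,\pi)$ and $s^-=(\pi,0,\dots,0)$.

**Theorem 3.** *Assume (H1), (H2) and Eq. (14).*

*(a) If $\rho\ge\lambda$, then ${\cal R}=[a(\boldsymbol\pi),a(0)]$.*

*(b) If $\sqrt{\rho\lambda}+\epsilon\sqrt{1+\lambda}<1$, then $\cal R$ is the disjoint union*

$$
{\cal R}=[a(\boldsymbol\pi),a(s^-)]\cup[a(s^+),a(0)]. \tag{16}
$$

The endpoints are values of the full anomaly, so no error term appears. For each $\rho\ne1$, one of the two cases applies once $\epsilon$ is small enough.

The proof is in Appendix B. There we also show that the complete one loop amplitude obeys Eq. (14) with $\epsilon=O(M_Z^2/M^2)$, when all sparticle mass parameters are scaled by a common $M$.

## 5. Discussion of Results

**Optimality.** Take $D=(\sin\theta_1,\dots,\sin\theta_k)$. Then $Z$ has $2^k$ components, each with exactly $2^{n-k}$ CP conserving points, and no point of $Z$ has more than $n-k$ maximal phases. If also $a=\sum_jb_j\cos\theta_j$ with $b_j=3^{-j}$, then $\cal R$ has exactly $2^k-1$ gaps and its top interval is Eq. (7). So none of these bounds can be improved under (H1)–(H3).

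**The Kobayashi–Maskawa phase.** With this phase $\delta$ included, CP gives $D(-\theta,-\eta,-\delta)=-D(\theta,\eta,\delta)$. The function $\frac12[D(\delta)+D(-\delta)]$ therefore satisfies (H2), and Theorems 1 and 2 apply to it. On its zero set the true EDMs equal $\frac12[D(\delta)-D(-\delta)]$. Only the part of the EDMs that is odd in $\delta$ is left uncancelled.

**As many constraints as phases.** For $k=n$, the example above has no CP violating zero, so no general guarantee is possible. This is the situation of Ref. [5] when both $d_e$ and $d_n$ are imposed.

A sufficient test still exists. Let $m=0$, and let $D$ be continuously differentiable with nonzero Jacobian $J$ on $F$. If

$$
\sum_{s\in F}{\rm sgn}\,J(s)\ne0, \tag{17}
$$

then all $n$ EDMs vanish at some CP violating point. Otherwise the sum would be the degree of $D$ as a map from $T^n$ to $\mathbb R^n\cup\{\infty\}$. That degree is zero, because the map omits $\infty$.

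**Limitations.** The theorems establish existence and say nothing about naturalness. The electron limit corresponds to $|\hat d|<10^{-14}$, so the allowed region is a very thin layer around $Z$. CP even constraints, such as the Higgs mass or collider limits, are not controlled along $Z$.

Only three phases enter Eq. (10). If three or more EDMs must be cancelled, the guaranteed effect on $a_\mu$ may therefore be negligible, unless (H3) holds for auxiliary hadronic phases. That condition has to be checked for the spectrum at hand, and we have not done so for the examples below.

**Related mathematics.** The pairing argument behind the Lemma is of a familiar kind. It is classical that an involution of a closed manifold of positive dimension, with isolated fixed points, has an even number of them [16]. Involutions are also known to give rise to binary codes [17].

In band theory, parities at the inversion invariant momenta diagnose topological phases and force band crossings [18], and Turner et al. argue with curves through these momenta much as we do. Theorem 1(a) says that $f_K$ is a word of a Reed–Muller code, and the step from (a) to (b) is the standard distance bound for these codes [19]. Eq. (17) uses the counting of Nielsen and Ninomiya [20]. We know of no earlier application of these ideas to EDM cancellations.

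## 6. Analysis of CP Violating Effects

We first return to mSUGRA, with $n=2$ and the electron constraint. Table 2 of Ref. [5] lists the four CP conserving values of the one loop anomaly for five spectra. Given (H1), Eq. (8) turns them into the intervals of Table 1.

**Table 1.** Values of $a$ attained with $d_e=0$ exactly, in units of $10^{-9}$.

| Case | Lower interval | Upper interval | Point found in Ref. [5] |
|---|---|---|---|
| (1) | $[-3.5,\,-2.6]$ | $[3.25,\,4.18]$ | $-3.6$ |
| (2) | $[-2.6,\,-1.98]$ | $[2.49,\,3.1]$ | $-2.5$ |
| (3) | $[-1.9,\,-1.34]$ | $[1.5,\,1.86]$ | $-1.7$ |
| (4) | $[-1.13,\,-0.75]$ | $[0.75,\,1.12]$ | $-1.1$ |
| (5) | $[-0.89,\,-0.6]$ | $[0.62,\,0.82]$ | $-0.78$ |

Four of the five published points lie inside the lower interval. The first lies one unit in the last digit outside it. This is no conflict, since Eq. (8) is an inner bound.

The published points differ from the nearest CP conserving value by at most $0.2\times10^{-9}$, whereas the intervals are up to $0.9\times10^{-9}$ wide. The published points, unlike the intervals, also obeyed the neutron limit of the time. These light spectra are now excluded and serve only for comparison.

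Next let the three phases of Eq. (1) be independent, again with only the electron constraint. Take $|M_1|=|M_2|=m_L=m_R=M=500$ GeV, $|A_\mu|=3M$, $\tan\beta=30$, $g^2=0.425$ and $g'^2=0.128$. Direct evaluation of Eq. (11) gives Table 2. By Eq. (9), every value of $a-c_0$ with modulus in the last column is attained, with either sign.

**Table 2.** Leading order coefficients and attained ranges, in units of $10^{-10}$.

| $\lvert\mu\rvert/M$ | $c_W$ | $c_B$ | $c_A$ | $\lvert a-c_0\rvert$ |
|---|---|---|---|---|
| 1 | 15.02 | 0.90 | 0.18 | $[13.9,\,16.1]$ |
| 2 | 8.62 | 2.94 | 0.18 | $[5.5,\,11.7]$ |
| 3 | 5.91 | 4.91 | 0.18 | $[0.8,\,11.0]$ |
| 4 | 4.47 | 6.83 | 0.18 | $[2.2,\,11.5]$ |

Higher orders move the endpoints to the corresponding corrected CP conserving values. They cannot open a gap inside either interval of Eq. (9).

At $|\mu|=3M$ the phases sweep the anomaly over $10\times10^{-10}$. This is about two thirds of the Standard Model electroweak contribution. It exceeds the uncertainty of the 2025 comparison $a_\mu^{\rm exp}-a_\mu^{\rm SM}=(3.8\pm6.3)\times10^{-10}$ [21].

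Between the last two rows $c_W-c_B$ changes sign. There is thus a window of $|\mu|$ with $\rho>1$. In it, for small enough $\epsilon$, Theorem 3(a) shows that the electron EDM removes no value of $a_\mu$ at all.

Finally, consider the six phase model with the four EDM constraints of Ref. [11]. The scans of Arbey, Ellis and Mahmoudi found configurations with two or more large phases to be uncommon. Theorem 1 shows that a configuration with two maximal phases and four vanishing EDMs exists at every parameter point satisfying (H1). With a fifth constraint, such as the proton EDM, one maximal phase still occurs.

## 7. Conclusions

We have shown that the cancellation mechanism always operates when the phases outnumber the EDM constraints and the theory is defined for all values of the phases. With $n$ phases and $k$ constraints, the EDMs vanish exactly on connected families that join at least $2^{n-k}$ CP conserving points and reach $n-k$ maximal phases. Neither higher order corrections nor tighter limits on the same $k$ EDMs can remove these families.

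The muon anomaly on them fills intervals fixed by its values for real parameters. For the electron constraint, and for sufficiently small corrections to the leading amplitude, these intervals are its whole range. Theorem 2 uses only the continuity of $a_\mu$, and so applies to other observables and other models as well.

## Appendix A: Proof of the Lemma

Let $V=G^{-1}(0)\setminus U$. The sets $U$ and $V$ are compact, disjoint and symmetric under inversion. Choose disjoint symmetric open neighborhoods $O_U$ and $O_V$ of them in the interior of $T^p\times\cal B$. By compactness, $|G|\ge\gamma>0$ outside $O_U\cup O_V$.

Approximate $G$ uniformly to within $\gamma/2$ by a smooth map, and take its odd part $G'$. For a real $(p+m-1)\times(p+m)$ matrix $\Lambda$ put

$$
G_\Lambda=G'+\Lambda\,\xi,\qquad\xi=(\sin\theta_1,\dots,\sin\theta_p,\eta_1,\dots,\eta_m). \tag{18}
$$

This map is smooth and odd. We claim that 0 is a regular value of $G_\Lambda$ in the interior for almost every $\Lambda$.

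Away from the CP conserving points $\xi\ne0$, so the derivative of $G_\Lambda$ with respect to $\Lambda$ is onto. The claim there follows from the parametric transversality theorem [22].

At a CP conserving point the differential is $dG'+\Lambda\,d\xi$, and $d\xi$ is invertible. This differential has full rank for all $\Lambda$ outside a proper algebraic subset. There are finitely many such points, so the claim holds.

Choose such a $\Lambda$ small enough that $|G_\Lambda-G|<\gamma$. All zeros of $G_\Lambda$ then lie in $O_U\cup O_V$. Those in $O_U$ form a compact symmetric one dimensional manifold without boundary, that is, a finite union of disjoint circles. Every odd map vanishes at all CP conserving points. Hence the CP conserving points on these circles are exactly those of $U$.

A circle through such a point is mapped to itself by the inversion. The differential of the inversion is $-1$, so it reverses the orientation of that circle. An orientation reversing homeomorphism of a circle has exactly two fixed points. Each circle therefore contains either no CP conserving point or two. ∎

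## Appendix B: Proof of Theorem 3

Eq. (14) with $s=0$ gives $a(\theta)-a(0)\le-(1-\epsilon)W_0\le0$. Similarly $a(\theta)\ge a(\boldsymbol\pi)$. Hence ${\cal R}\subset[a(\boldsymbol\pi),a(0)]$.

**Case (a).** Suppose that some $t$ in this interval is not attained. Then $f_t$ is not constant, and by Theorem 2(a) it has degree one.

On $F$, changing $\theta_j$ from 0 to $\pi$ lowers $a$ by at least $2(1-\epsilon)c_j>0$. So $f_t$ is nondecreasing in each $x_j$. A polynomial of degree one modulo 2 that involves two or more variables is not monotone. Hence $f_t=x_j$ for some $j$.

Let $s'$ have only its $j$th phase equal to 0, and let $s''$ have only its $j$th phase equal to $\pi$. Then $a(s')>t>a(s'')$, and Eq. (14) gives

$$
0<a(s')-a(s'')\le2(1+\epsilon)c_j-2(1-\epsilon)\sum_{i\ne j}c_i . \tag{19}
$$

Thus $\lambda>\sum_{i\ne j}c_i/c_j\ge\rho$, contrary to the hypothesis.

**Case (b).** Here $\rho\lambda<1$. Take a point with $\hat d=0$ and $\cos\theta_1\ge0$. Put $\phi=\theta-s^+$ and

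$$
w_1=c_1(1-\cos\phi_1),\qquad w=\sum_{j>1}c_j(1-\cos\phi_j). \tag{20}
$$

By Eqs. (13) and (14),

$$
a(\theta)-a(s^+)\ge(1-\epsilon)(w-\lambda w_1). \tag{21}
$$

We show that $w\ge\lambda w_1$. Suppose not, so that $y=w_1/c_1\in(0,1]$.

Let $h(v)=v(2-v)$ for $0\le v\le1$, and $h(v)=1$ for $v\ge1$. This function is concave and nondecreasing, with $h(0)=0$. Moreover $\sin^2\phi_j\le h(1-\cos\phi_j)$, and $\sin^2\phi_1=h(y)\ge y$. With $R=\rho c_1$, the Cauchy–Schwarz and Jensen inequalities give

$$
\Big(\sum_{j>1}c_j|\sin\phi_j|\Big)^2\le R^2h(w/R)\le R^2h(\lambda y/\rho)\le\rho\lambda\,c_1^2\,h(y). \tag{22}
$$

The last step uses concavity and $\lambda/\rho\ge1$. Also

$$
|q|\le\epsilon\sqrt{c_1(w_1+w)}\le\epsilon\sqrt{1+\lambda}\;c_1\sqrt{h(y)} . \tag{23}
$$

The equation $\hat d=0$ then requires

$$
c_1\sqrt{h(y)}\le\big(\sqrt{\rho\lambda}+\epsilon\sqrt{1+\lambda}\,\big)\,c_1\sqrt{h(y)}, \tag{24}
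$$

which contradicts the hypothesis.

Thus $a\ge a(s^+)$ on the part of $Z$ with $\cos\theta_1\ge0$. The same argument about $s^-$ gives $a\le a(s^-)$ on the part with $\cos\theta_1\le0$. Furthermore,

$$
a(s^+)-a(s^-)\ge2(1-\epsilon)c_1(1-\rho\lambda)>0 . \tag{25}
$$

So $\cal R$ lies in the two disjoint intervals of Eq. (16), and each interval contains the values at half of the points of $F$. Hence $a(s^-)=a_{N/2}$ and $a(s^+)=a_{N/2+1}$. Eq. (9) gives the reverse inclusion. ∎

**Size of the remainders.** Suppose that $r$ and $q$ are smooth. By CP, $r$ is even and $q$ is odd about each $s\in F$, so $\nabla r(s)=0$ and $q(s)=0$. For $\phi=\theta-s\in[-\pi,\pi]^n$ we have $W_s\ge2c_n|\phi|^2/\pi^2$. Taylor's theorem then gives Eq. (14) with

$$
\epsilon=\max\Big\{\frac{\pi^2\sup\|\nabla^2r\|}{4c_n},\ \frac{\pi\sup|\nabla q|}{\sqrt{2c_1c_n}}\Big\}, \tag{26}
$$

whenever this number is less than 1.

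Now consider the complete one loop amplitudes [5, 6], with the external lepton mass neglected in the loop integrals as usual. Scale the nonzero parameters $M_1,M_2,\mu,m_L,m_R$, together with $A_\mu$, by a common $M$ at fixed $\tan\beta$.

The sums over mass eigenstates are matrix elements of loop functions of the squared mass matrices. These functions are analytic for positive arguments. By Cauchy's formula the sums are therefore analytic in the matrix entries, even where eigenvalues cross.

Let $v$ be the Higgs expectation value and $z=v/M$. The sign change $v\to-v$ is a gauge transformation, so the chirality flipping amplitude is odd in $z$, as is the lepton mass. It follows that $M^2(a+i\hat d)/m_\mu^2$ is even in $z$, and is jointly analytic in $z$ and the phases near $z=0$. Its value at $z=0$ is given by Eq. (10).

Hence $r$, $q$ and their phase derivatives are of relative order $z^2$, uniformly on the torus. Eq. (26) then gives $\epsilon=O(M_Z^2/M^2)$.
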